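\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\LL}{\mathcal L}
\newcommand{\HH}{\mathcal H}
\newcommand{\Sy}{\mathcal S}
\newcommand{\Ch}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\ga}{\gamma_\infty}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\Dom}{Dom}

\title[Uniform bounds for Riesz transforms]{Uniform weak type bounds for Riesz transforms\\ of hypoelliptic Ornstein--Uhlenbeck semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study an Ornstein--Uhlenbeck operator in $\R^n$ with an arbitrary stable drift and a covariance that may be singular, assuming only hypoellipticity. For $k=1,2$, the full Riesz transform of order $k$ is shown to be of weak type $(1,1)$ for the invariant measure, with constant at most $6k\,n^{k/2}$, whatever the covariance and the drift. The growth $n^{k/2}$ is optimal, even when the covariance is the identity. We also prove that a scalar Riesz transform is of weak type $(1,1)$ precisely when it involves at most two derivatives, all in directions from the range of the covariance.
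\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge1$, and let $Q$ and $B$ be real $n\times n$ matrices, called the covariance and the drift. Put
\[
Q_t=\int_0^t e^{sB}\,Q\,e^{sB^*}\,ds,\qquad t\in(0,+\infty].
\]
Our standing assumptions are
\begin{enumerate}
\item[(h1)] $Q$ is symmetric and nonnegative definite;
\item[(h2)] the spectrum of $B$ lies in the open left half-plane;
\item[(h3)] $Q_\infty$ is invertible.
\end{enumerate}
Condition (h3) is automatic if $Q$ is invertible. In general it expresses the hypoellipticity of the Ornstein--Uhlenbeck operator
\[
\LL f(x)=\tfrac12\tr\big(Q\nabla^2f(x)\big)+\langle Bx,\nabla f(x)\rangle .
\]
Thus the kinetic Fokker--Planck operator with a quadratic potential is included. If $\gamma_t$ is the centered Gaussian measure with covariance $Q_t$, the semigroup generated by $\LL$ is
\[
\HH_tf(x)=\int f(e^{tB}x-y)\,d\gamma_t(y),
\]
and $\ga$ is its invariant probability measure. Let $P_0^\perp f=f-\int f\,d\ga$ and $\nabla_Q=Q^{1/2}\nabla$. The full Riesz transform of order $k$ is
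\[
R^{(k)}=\nabla_Q^k\,(-\LL)^{-k/2}P_0^\perp .
\]
It takes values in $(\C^n)^{\otimes k}$, which carries the Hilbert--Schmidt norm. For nonzero vectors $v_1,\dots,v_k\in\R^n$, we also consider the scalar transforms
\[
R_{v_1,\dots,v_k}=\partial_{v_1}\cdots\partial_{v_k}(-\LL)^{-k/2}P_0^\perp .
\]
These operators are first defined on polynomials; see Section~\ref{s:powers}. A weak type $(1,1)$ inequality for polynomials yields a unique continuous extension to $L^1(\ga)$, which satisfies the same inequality.

\medskip

For $Q=-B=I$, weak type $(1,1)$ holds in orders one and two and in no higher order; see \cite{Mu,FGS,FS,GMST}. Mauceri and Noselli \cite{MN} treated order one for a class of nonsymmetric drifts. Casarino, Ciatti and Sj\"ogren \cite{CCS} then obtained the same dichotomy for every invertible $Q$ and every $B$ satisfying (h2). Their proof rests on kernel estimates, and their constants depend on $n$, $Q$ and $B$ in an unspecified way.

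Quantitative endpoint bounds are very recent. Ouyang, Spector and Stockdale \cite{OSS} used an obstacle problem to obtain a dimension-free bound for the Euclidean vector Riesz transform. For the standard Gaussian semigroup, dimension-free estimates are given by Guti\'errez and Manfredi \cite{GM} in order one, and by Chen, Chewi, Lu and Zhang \cite{CCLZ} in order two. As explained in \cite{GM}, the first of these also follows from an abstract theorem of Chen, Jiang, Li and Li. Ouhabaz \cite{Ou} extended the method to operators given by sectorial forms.

Ba\~nuelos, Hormozi and Volberg \cite{BHV}, starting from the work of Brezis and Strauss \cite{BS}, formulate a principle for general positive contraction semigroups: for a local Riesz transform, the weak type constant is at most twice the $L^2$ norm. Among their applications are bounds in the inverse Gaussian setting for every stable drift, which are independent of the matrices and of the dimension when the drift is normal.

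For singular $Q$, Farkas and Lunardi \cite{FL} proved maximal regularity in $L^2(\ga)$ for each fixed operator. Together with the principle just mentioned, this gives the weak type of $R^{(2)}$ with a constant depending on $Q$ and $B$. Estimates with respect to Lebesgue measure are due to Bramanti, Cupini, Lanconelli and Priola \cite{BCLP}.

These results leave open whether any bound holds uniformly over all drifts, and if so how it depends on $n$. The obstacle lies already in $L^2$. The operators $-\LL$ are not uniformly sectorial, and in the degenerate case not sectorial at all, so the energy identity does not give such a bound. Our main theorem answers both questions.

\begin{theorem}\label{main}
Let $k\in\{1,2\}$.
\begin{enumerate}
\item[(i)] For all $Q$ and $B$ satisfying {\rm(h1)--(h3)} and all $f\in L^1(\ga)$,
\begin{equation}\label{weak}
\ga\{x\in\R^n:|R^{(k)}f(x)|>\lambda\}\le\frac{6k\,n^{k/2}}{\lambda}\,\|f\|_{L^1(\ga)},\qquad\lambda>0 .
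\end{equation}
\item[(ii)] There is an absolute constant $c>0$ with the following property. For every $n$ one can find $B$ satisfying {\rm(h2)} such that, with $Q=I$, the best constant in \eqref{weak} is at least $c\,n^{k/2}$.
\end{enumerate}
\end{theorem}

In particular, the dimension-free bounds of the standard case do not extend to general drifts. In order one, the need for some growth is in line with the work of Maas and van Neerven \cite{MvN}, who relate the infinite-dimensional Riesz transform to a square root problem for the drift. To our knowledge, the uniform bounds and the rates $n^{1/2}$ and $n$ are new also in the elliptic case, and also in $L^2$. We make no claim that the factor $6k$ is optimal.

The second result identifies the scalar transforms of weak type. For invertible $Q$ and coordinate vectors $v_j$, it reduces to the main theorem of \cite{CCS}.

\begin{theorem}\label{class}
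Under {\rm(h1)--(h3)}, the operator $R_{v_1,\dots,v_k}$ is of weak type $(1,1)$ for $\ga$ exactly when $k\le2$ and $v_1,\dots,v_k\in\ran Q$.
\end{theorem}

Along the way we prove that $\|R^{(k)}\|_{L^2\to L^2}\le3k\,n^{k/2}$ for $k=1,2$. Marcinkiewicz interpolation then has the following consequence.

\begin{corollary}
For $1<p\le2$ and $k\in\{1,2\}$, the norm of $R^{(k)}$ on $L^p(\ga)$ is at most $C_p\,n^{k/2}$, where $C_p$ depends only on $p$.
\end{corollary}

The paper is arranged as follows. Sections~\ref{s:prel} and~\ref{s:powers} express the semigroup and the Riesz transforms in terms of symmetric tensors. Section~\ref{s:orbits} contains inequalities for the functions $s\mapsto Q^{1/2}e^{sB^*}h$, with constants that depend only on $n$. The uniform $L^2$ estimates, which are the core of the paper, occupy Sections~\ref{s:first} and~\ref{s:second}. In Section~\ref{s:weak} they are converted into Theorem~\ref{main}(i) by the known method described above. Part (ii) is proved in Section~\ref{s:sharp}, and the necessity in Theorem~\ref{class} in Section~\ref{s:counter}.

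\medskip

Functions are complex-valued. We write $\|\cdot\|_p$ for the norm of $L^p(\ga)$, and $\|F\|_{1,\infty}=\sup_{\lambda>0}\lambda\,\ga\{|F|>\lambda\}$. Inequalities between Hermitian matrices are meant in the sense of forms. The letters $c$ and $C$ stand for positive constants, which are absolute except in Section~\ref{s:counter}.

\section{Notation and preliminaries}\label{s:prel}

A linear change of variables $x=Sx'$ replaces $Q$, $Q_\infty$ and $B$ by $S^{-1}Q(S^{-1})^*$, $S^{-1}Q_\infty(S^{-1})^*$ and $S^{-1}BS$. It preserves $|\nabla_Q^ku|$ and the condition $v\in\ran Q$. So all our statements are invariant, and except in Section~\ref{s:sharp} we assume that
\[
Q_\infty=I .
\]
Write $\sigma=Q^{1/2}$ and $T_t=e^{tB^*}$ for $t\in\R$. Then $B+B^*=-Q$, and
\begin{equation}\label{Qt}
Q_t=\int_0^tT_s^*QT_s\,ds=I-T_t^*T_t .
\end{equation}
We shall also use the backward analogue
\begin{equation}\label{Mt}
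M_t=\int_0^tT_{-s}^*QT_{-s}\,ds=T_{-t}^*T_{-t}-I,\qquad t\ge0 .
\end{equation}
The normalization $Q_\infty=I$ says that
\begin{equation}\label{isom}
\int_0^\infty|\sigma T_sh|^2\,ds=|h|^2,\qquad h\in\C^n .
\end{equation}
By analyticity, $\sigma T_sh$ cannot vanish for all $s$ in an interval unless $h=0$.

We next recall the description of $\HH_t$ by second quantization; cf.\ \cite{CG}. The space $L^2(\ga)$ is the orthogonal sum of the finite-dimensional spaces $\Ch_N$ spanned by the Hermite polynomials of degree $N$. Let $\Sy_N$ be the space of symmetric tensors in $(\C^n)^{\otimes N}$. There are unitary maps $J_N:\Sy_N\to\Ch_N$ such that
\[
\E_\xi(x):=e^{\langle\xi,x\rangle-|\xi|^2/2}=\sum_{N\ge0}\frac{J_N(\xi^{\otimes N})(x)}{\sqrt{N!}},\qquad\xi\in\R^n .
\]
A Gaussian integration and \eqref{Qt} give $\HH_t\E_\xi=\E_{T_t\xi}$, and clearly $\partial_j\E_\xi=\xi_j\E_\xi$. Comparing homogeneous terms in $\xi$, we get for $F\in\Sy_N$
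\begin{equation}\label{second}
\HH_tJ_NF=J_N(T_t^{\otimes N}F),\qquad\nabla J_NF=\sqrt N\,(I\otimes J_{N-1})F .
\end{equation}

\section{Powers of $-\LL$ and Riesz transforms}\label{s:powers}

For $N\ge1$, the restriction of $\HH_t$ to $\Ch_N$ decays exponentially, by \eqref{second} and (h2). The principal powers of $-\LL$ on $\Ch_N$ are therefore well defined and invertible, and
\[
(-\LL)^{-b}=\frac1{\Gamma(b)}\int_0^\infty t^{b-1}\,\HH_t\,dt,\qquad b>0 .
\]
This defines the Riesz transforms on polynomials, in agreement with \cite{MN,CCS}. If $F\in\Sy_N$ and $N\ge k$, then \eqref{second} shows that $R^{(k)}J_NF=(I^{\otimes k}\otimes J_{N-k})Y$, where
\begin{equation}\label{Y}
Y=\frac1{\Gamma(k/2)}\sqrt{\frac{N!}{(N-k)!}}\int_0^\infty t^{k/2-1}\big((\sigma T_t)^{\otimes k}\otimes T_t^{\otimes(N-k)}\big)F\,dt .
\end{equation}
For $N<k$ one has $R^{(k)}J_NF=0$. Different values of $N$ produce orthogonal functions. An $L^2$ bound for $R^{(k)}$ thus amounts to an estimate of $|Y|/|F|$ that is uniform in $N$.

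For $k=1,2$, let $A_k$ be the orthogonal sum of the operators $(-\LL)^{k/2}|_{\Ch_N}$, with its maximal domain; it vanishes on $\Ch_0$. This is a closed operator, and the polynomials form a core. We have
\[
e^{-sA_2}=\HH_s,\qquad e^{-sA_1}=\frac s{2\sqrt\pi}\int_0^\infty t^{-3/2}e^{-s^2/4t}\,\HH_t\,dt,
\]
as one checks on each $\Ch_N$. Both semigroups are contractive in the $L^1$ and $L^2$ norms. Hence $A_k$ is accretive, and
\begin{equation}\label{resolvent}
\mu\,\|(A_k+\mu)^{-1}f\|_p\le\|f\|_p,\qquad\mu>0,\quad p=1,2,\quad f\in L^2(\ga).
\end{equation}
For polynomials, $A_1u=(4\pi)^{-1/2}\int_0^\infty t^{-3/2}(u-\HH_tu)\,dt$. Since $\|u-\HH_tu\|_2\le\min(2\|u\|_2,\,t\|A_2u\|_2)$, it follows that $\Dom A_2\subset\Dom A_1$ and
\begin{equation}\label{moment}
\|A_1u\|_2^2\le C\,\|u\|_2\,\|A_2u\|_2 .
\end{equation}

The next lemma lets us test weak type inequalities on functions other than polynomials.

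\begin{lemma}\label{test}
Let $k\in\{1,2\}$, and let $u$ be smooth, with all derivatives of polynomial growth. Then $u\in\Dom A_2$ and $A_2u=-\LL u$. If $R^{(k)}$ is of weak type $(1,1)$ with constant $W$, then
\[
\|\nabla_Q^ku\|_{1,\infty}\le W\,\|A_ku\|_1 .
\]
The same holds with $R_{v_1,\dots,v_k}$ and $\partial_{v_1}\cdots\partial_{v_k}$ in place of $R^{(k)}$ and $\nabla_Q^k$.
\end{lemma}

\begin{proof}
The formal adjoint $\partial_i^*=x_i-\partial_i$ maps $\Ch_N$ into $\Ch_{N+1}$, and $\LL=\sum_{i,j}B_{ji}\,\partial_i^*\partial_j$. Let $u_N$ be the component of $u$ in $\Ch_N$. Integration by parts gives $(\partial_ju)_N=\partial_ju_{N+1}$ and $(\LL u)_N=\LL u_N$. So $u\in\Dom A_2$. Moreover, the partial sums $u^{(m)}$ of $\sum u_N$ converge to $u$ in $L^2(\ga)$ with all derivatives, and $A_ku^{(m)}\to A_ku$ in $L^2(\ga)$. Apply the weak type inequality to the polynomial $A_ku^{(m)}$ and use Fatou's lemma.
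\end{proof}

\section{Some estimates for the orbits of the drift}\label{s:orbits}

The following proposition is a matrix form of a Tur\'an type inequality for exponential sums due to K\'os \cite{Kos}; see Erd\'elyi \cite{Er} for refinements and history. The idea of using one annihilating factor for each exponent goes back to Hal\'asz. We give a complete proof, with an explicit factor.

\begin{proposition}\label{kos}
For all $t>0$, one has $t\,Q\le3n^2M_t$.
\end{proposition}

\begin{proof}
Let $\phi(s)=3(1-s)^2$ on $[0,1]$ and $\phi=0$ elsewhere. The entire function
\[
G(z)=1-\int_0^1\phi(s)\,e^{-sz}\,ds
\]
vanishes at $0$. With the notation $\tilde\phi(s)=\overline{\phi(-s)}$, the Fourier transform of $\phi+\tilde\phi-\phi*\tilde\phi$ is $1-|G(i\omega)|^2$. For $0<|s|\le1$ one computes
\[
(\phi+\tilde\phi-\phi*\tilde\phi)(s)=\tfrac3{10}\big(4-5|s|+|s|^5\big)=\int_0^16r^3\,(r-|s|)_+\,dr,
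\]
and both the first and the last expression vanish for $|s|>1$. Each function $(r-|s|)_+$ has a nonnegative Fourier transform. Thus $|G|\le1$ on the imaginary axis. As $G$ is bounded in the right half-plane, $|G|\le1$ there as well.

Let $\lambda_1,\dots,\lambda_n$ be the eigenvalues of $B^*$, repeated according to algebraic multiplicity. Put $\ell=t/n$ and $\phi_j(s)=\ell^{-1}\phi(s/\ell)\,e^{\lambda_js}$. Then
\[
\Psi(z):=\prod_{j=1}^nG\big(\ell(z-\lambda_j)\big)=1-\int_0^t\Phi(s)\,e^{-sz}\,ds,
\]
where $\Phi=\sum_j\phi_j-\sum_{i<j}\phi_i*\phi_j+\cdots$ is bounded and supported in $[0,t]$. Convolutions of two or more factors tend to $0$ at the origin, so $\Phi(0+)=3n/\ell=3n^2/t$.

By (h2), $|\Psi|\le1$ on the imaginary axis. Consequently $\Phi+\tilde\Phi-\Phi*\tilde\Phi$ has a nonnegative Fourier transform. Its limit at the origin is $3n^2/t-\int|\Phi|^2$. Testing against a Gaussian approximate identity, we conclude that
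\[
\int_0^t|\Phi(s)|^2\,ds\le3n^2/t .
\]

Finally, $\Psi$ is divisible by the characteristic polynomial of $B^*$, so $\Psi(B^*)=0$. This means that $\sigma h=\int_0^t\Phi(s)\,\sigma T_{-s}h\,ds$ for every $h\in\C^n$. The Cauchy--Schwarz inequality and \eqref{Mt} now give the result.
\end{proof}

By an \emph{orbit} we mean a function $p(s)=(\sigma T_s\otimes I)Z$, where $Z\in\C^n\otimes K$ for some finite-dimensional Hilbert space $K$. It is enough to prove the next two lemmata for $K=\C$, since one can then sum over an orthonormal basis of $K$.

\begin{lemma}\label{schur}
For every orbit $p$ and every $S>0$,
\[
\int_0^S\Big(\frac t{S-t}\Big)^{1/2}|p(t)|^2\,dt\le5n\int_0^S|p(t)|^2\,dt .
\]
\end{lemma}

\begin{proof}
Let $p(s)=\sigma T_sh$. Applying Proposition~\ref{kos} to the vector $T_th$, we get
\[
|p(t)|^2\le\frac{3n^2}t\int_0^S|p(s)|^2\,ds,\qquad0<t<S .
\]
Put $\rho=(t/(S-t))^{1/2}$, so that $\rho\,dt/t=2\,d\rho/(1+\rho^2)$. The set where $\rho\le2n$ contributes at most $2n\int_0^S|p|^2$. The rest contributes at most $\int_0^S|p|^2$ times
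\[
3n^2\int_{2n}^\infty\frac{2\,d\rho}{1+\rho^2}\le3n .\qedhere
\]
\end{proof}

\begin{lemma}\label{christ}
For each $r\in(0,\infty]$ there is a function $\kappa_r\ge0$ such that $\int_0^r\tau^{-1/2}\kappa_r(\tau)\,d\tau=n$ and, for every orbit $p$,
\[
|p(2\tau)|^2\le\kappa_r(\tau)\int_0^rs^{-1/2}\,|p(s+\tau)|^2\,ds,\qquad0<\tau<r .
\]
\end{lemma}

\begin{proof}
The matrix $G_r=\int_0^rs^{-1/2}\,T_s^*QT_s\,ds$ is positive definite. Let $\kappa_r(\tau)$ be the squared Hilbert--Schmidt norm of $\sigma T_\tau G_r^{-1/2}$. The weighted integral of $\kappa_r$ is $\tr(G_r^{-1/2}G_rG_r^{-1/2})=n$. Further,
\[
|\sigma T_{2\tau}h|^2\le\kappa_r(\tau)\,|G_r^{1/2}T_\tau h|^2=\kappa_r(\tau)\int_0^rs^{-1/2}\,|\sigma T_{s+\tau}h|^2\,ds .\qedhere
\]
\end{proof}

\section{The first-order case}\label{s:first}

\begin{proposition}\label{L2first}
For every polynomial $f$, one has $\|R^{(1)}f\|_2\le3\sqrt n\,\|f\|_2$.
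\end{proposition}

\begin{proof}
Take $F\in\Sy_N$ with $N\ge1$, and define on $\R_+^N$ the function
\[
\widetilde F(s_1,\dots,s_N)=(\sigma T_{s_1}\otimes\dots\otimes\sigma T_{s_N})F .
\]
We write $s'=(s_2,\dots,s_N)$. For fixed $s'$, the function $\widetilde F(\cdot,s')$ is an orbit. By \eqref{isom}, the integral of $|\widetilde F|^2$ over $\R_+^N$ equals $|F|^2$. Since $|\widetilde F|$ is symmetric in its $N$ variables,
\begin{equation}\label{order}
\int_{0<s_1<\min s'}|\widetilde F(s_1,s')|^2\,ds_1\,ds'=\frac{|F|^2}N .
\end{equation}
Now apply \eqref{isom} in the last $N-1$ factors of the tensor $Y$ in \eqref{Y}. This leads to
\begin{equation}\label{Yfirst}
|Y|^2=\frac N\pi\int_{\R_+^{N-1}}\Big|\int_0^\infty t^{-1/2}\,\widetilde F(t,y+t)\,dt\Big|^2dy,
\end{equation}
where $y+t$ means that $t$ is added to each coordinate of $y$.

Let $r=\min y$ be the smallest coordinate of $y$. We split the inner integral as $I_1(y)+I_2(y)$, corresponding to $t<2r$ and $t>2r$. When $N=1$ there is no variable $y$. In that case minima are interpreted as $+\infty$, and $I_2=0$.

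In $I_1$ we set $t=2\tau$. The Cauchy--Schwarz inequality and Lemma~\ref{christ} yield
\begin{align*}
|I_1(y)|^2&=2\,\Big|\int_0^r\tau^{-1/2}\,\widetilde F(2\tau,y+2\tau)\,d\tau\Big|^2\\
&\le2n\int_0^r\!\!\int_0^r(\tau s)^{-1/2}\,|\widetilde F(s+\tau,y+2\tau)|^2\,ds\,d\tau .
\end{align*}
Integrate in $y$, and replace $(s,y)$ by $s_1=s+\tau$ and $s'=y+2\tau$. In the domain of integration, $\tau<s_1<r+\tau<\min s'$. Since $\int_0^{s_1}(\tau(s_1-\tau))^{-1/2}\,d\tau=\pi$, we obtain from \eqref{order}
\[
\int|I_1(y)|^2\,dy\le2\pi n\,|F|^2/N .
\]

As for $I_2$, we have $\int_{2r}^\infty r^{1/2}t^{-3/2}\,dt=\sqrt2$ and thus
\[
|I_2(y)|^2\le\sqrt2\int_0^\infty(t/r)^{1/2}\,|\widetilde F(t,y+t)|^2\,dt .
\]
Put $s'=y+t$ and $S=\min s'$, so that $r=S-t$. Lemma~\ref{schur} and \eqref{order} imply
\begin{align*}
\int|I_2(y)|^2\,dy&\le\sqrt2\int_{\R_+^{N-1}}\int_0^S\Big(\frac t{S-t}\Big)^{1/2}|\widetilde F(t,s')|^2\,dt\,ds'\\
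&\le5\sqrt2\,n\,|F|^2/N .
\end{align*}
Inserting the two estimates in \eqref{Yfirst}, we arrive at
\[
|Y|\le\Big(\sqrt2+\big(5\sqrt2/\pi\big)^{1/2}\Big)\sqrt n\,|F|\le3\sqrt n\,|F| .\qedhere
\]
\end{proof}

\section{The second-order case}\label{s:second}

Here the integrand in \eqref{Y} will be factored into two parts, each of which satisfies a square function estimate. We start with the more delicate part. For $m\ge1$ and $Z\in\C^n\otimes\Sy_{m-1}$, define
\[
Z^\sharp=\sqrt m\;\Pi\,(\sigma\otimes I^{\otimes(m-1)})Z,
\]
where $\Pi$ is the orthogonal projection of $(\C^n)^{\otimes m}$ onto $\Sy_m$.

\begin{lemma}\label{dual}
With $U_t=(I+M_t/2)^{-1}$, one has
\[
\int_0^\infty\big\langle U_t^{\otimes m}Z^\sharp,Z^\sharp\big\rangle\,dt\le16\,n^2\,|Z|^2 .
\]
\end{lemma}

\begin{proof}
The first step is to enlarge $U_t$. Let
\[
V_t=\Big(I+\frac14M_t+\frac t{12n^2}\,Q\Big)^{-1}.
\]
Proposition~\ref{kos} shows that $U_t\le V_t\le I$. Then also $U_t^{\otimes m}\le V_t^{\otimes m}$, so it suffices to prove the estimate with $V_t$ instead of $U_t$. Because $M_t$ is increasing, the derivative of $V_t$ satisfies
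\begin{equation}\label{riccati}
V_tQV_t\le-12n^2\,\dot V_t .
\end{equation}
From \eqref{Mt} we also get $V_t\le4(I+M_t)^{-1}=4\,T_tT_t^*$, whence
\begin{equation}\label{trace}
\int_0^\infty\tr(\sigma V_t\sigma)\,dt\le4\int_0^\infty\tr(T_t^*QT_t)\,dt=4n .
\end{equation}

Fix $t$, and write $V=V_t$ and $X=(\sigma\otimes I^{\otimes(m-1)})Z$. Let $\tau_j$ be the unitary map that interchanges the first and the $j$th tensor factors. Since $X$ is symmetric in its last $m-1$ factors, $m\,\Pi X=X+\sum_{j=2}^m\tau_jX$. The operator $V^{\otimes m}$ commutes with all permutations of the factors, and so
\begin{equation}\label{twoterms}
\langle V^{\otimes m}Z^\sharp,Z^\sharp\rangle=\langle V^{\otimes m}X,X\rangle+(m-1)\,\langle V^{\otimes m}\tau_2X,X\rangle .
\end{equation}
The first term is at most $\tr(\sigma V\sigma)\,|Z|^2$. By \eqref{trace}, its integral in $t$ does not exceed $4n|Z|^2$.

The second term occurs only for $m\ge2$. On $\C^n\otimes\C^n$ we have
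\[
(\sigma\otimes I)(V\otimes V)\,\tau_2\,(\sigma\otimes I)=(\sigma V\otimes V\sigma)\,\tau_2=(I\otimes V\sigma)\,\tau_2\,(I\otimes\sigma V).
\]
With $Z'=\big(I\otimes\sigma V\otimes(V^{1/2})^{\otimes(m-2)}\big)Z$, it follows that
\[
\langle V^{\otimes m}\tau_2X,X\rangle=\langle\tau_2Z',Z'\rangle\le|Z'|^2=\big\langle(I\otimes VQV\otimes V^{\otimes(m-2)})Z,Z\big\rangle .
\]
We now use \eqref{riccati} and the symmetry of $Z$ in its last $m-1$ factors. They show that the second term in \eqref{twoterms} is no larger than
\[
-12n^2\,\frac d{dt}\big\langle(I\otimes V_t^{\otimes(m-1)})Z,Z\big\rangle .
\]
As $V_0=I$ and $V_t\ge0$, the integral of this expression is at most $12n^2|Z|^2$. Since $4n+12n^2\le16n^2$, the proof is complete.
\end{proof}

\begin{proposition}\label{L2second}
For every polynomial $f$, one has $\|R^{(2)}f\|_2\le6n\,\|f\|_2$.
\end{proposition}

\begin{proof}
Let $F\in\Sy_N$ with $N\ge2$, and put $m=N-1$. With $(e_j)$ the standard basis, define $F_j(t)\in\Sy_m$ by
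\[
(\sigma T_t\otimes I^{\otimes m})F=\sum_je_j\otimes F_j(t).
\]
We pair the tensor $Y$ in \eqref{Y} with an arbitrary $Z=\sum_je_j\otimes Z_j$, where $Z_j\in\C^n\otimes\Sy_{m-1}$. The tensors $T_t^{\otimes m}F_j(t)$ are symmetric, so
\begin{equation}\label{pairing}
\langle Y,Z\rangle=\sqrt N\,\sum_j\int_0^\infty\big\langle T_t^{\otimes m}F_j(t),Z_j^\sharp\big\rangle\,dt .
\end{equation}
Let $W_t=(I+T_t^*T_t)/2$. By \eqref{Qt} and \eqref{Mt},
\[
T_t^*QT_t=-2\dot W_t\qquad\text{and}\qquad T_tW_t^{-1}T_t^*=(T_{-t}^*W_tT_{-t})^{-1}=U_t .
\]
Factor $T_t$ as $(T_tW_t^{-1/2})\,W_t^{1/2}$ and apply the Cauchy--Schwarz inequality in \eqref{pairing}. The result is
\[
|\langle Y,Z\rangle|^2\le\int_0^\infty N\sum_j\langle W_t^{\otimes m}F_j(t),F_j(t)\rangle\,dt\;\int_0^\infty\sum_j\langle U_t^{\otimes m}Z_j^\sharp,Z_j^\sharp\rangle\,dt .
\]
The symmetry of $F$ makes the first integrand equal to
\[
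N\big\langle(T_t^*QT_t\otimes W_t^{\otimes m})F,F\big\rangle=-2\,\frac d{dt}\langle W_t^{\otimes N}F,F\rangle .
\]
Hence the first integral is at most $2|F|^2$. The second is at most $16n^2|Z|^2$, by Lemma~\ref{dual}. Thus $|Y|\le\sqrt{32}\,n\,|F|\le6n\,|F|$.
\end{proof}

\section{The weak type estimate}\label{s:weak}

Fix $k\in\{1,2\}$, and write $A=A_k$ and $K=3k\,n^{k/2}$. Since the polynomials form a core for $A$, Propositions~\ref{L2first} and~\ref{L2second} imply
\begin{equation}\label{domain}
\|\nabla_Q^ku\|_2\le K\,\|Au\|_2,\qquad u\in\Dom A,
\end{equation}
with derivatives in the sense of distributions.

The rest of this section is not new. The decomposition below is that of Brezis and Strauss \cite{BS}, in the form given in \cite[Theorem 2.1]{BHV}. Its use for weak type bounds follows \cite{OSS}, \cite{Ou} and \cite[Section 3.2]{BHV}. We reproduce the short argument to keep the paper self-contained.

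\begin{lemma}\label{decomp}
Let $f\in L^2(\ga)$ and $h,\varepsilon>0$. Then $f=(A+\varepsilon)u+g$, where $u\in\Dom A$ and
\[
\ga\{u\ne0\}\le\|f\|_1/h,\qquad\|g\|_2^2\le h\,\|f\|_1 .
\]
\end{lemma}

\begin{proof}
Take $\delta>0$ and put $\mu=h/\delta$. Let $\pi_\delta$ be the nearest point projection of $\C$ onto the disc $|z|\le\delta$. The map $z\mapsto z-\pi_\delta(z)$ is $1$-Lipschitz, and $|z-\pi_\delta(z)|=|z|-|\pi_\delta(z)|$. In view of \eqref{resolvent}, the map
\[
u\mapsto(A+\varepsilon+\mu)^{-1}\big(f+\mu(u-\pi_\delta(u))\big)
\]
is a strict contraction of $L^2(\ga)$. Its fixed point $u_\delta$ satisfies
\[
(A+\varepsilon)u_\delta+g_\delta=f,\qquad g_\delta:=\mu\,\pi_\delta(u_\delta),\qquad|g_\delta|\le h .
\]
The case $p=1$ of \eqref{resolvent} gives $(\varepsilon+\mu)\|u_\delta\|_1\le\|f\|_1+\mu\|u_\delta\|_1-\|g_\delta\|_1$. Therefore $\|g_\delta\|_1\le\|f\|_1$.

Let $w_\delta=u_\delta-\pi_\delta(u_\delta)$. Then $|u_\delta-w_\delta|\le\delta$ and $g_\delta\overline{w_\delta}=h|w_\delta|$. The latter identity implies that $\Re\big[(g_\delta-g_{\delta'})\,\overline{(w_\delta-w_{\delta'})}\big]\ge0$ pointwise. Since $A$ is accretive,
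\[
\varepsilon\,\|u_\delta-u_{\delta'}\|_2^2\le-\Re\,\langle g_\delta-g_{\delta'},u_\delta-u_{\delta'}\rangle\le2h(\delta+\delta').
\]
So along some sequence $\delta\to0$, the $u_\delta$ converge in $L^2$ and almost everywhere to a function $u$, and the $g_\delta$ converge weakly in $L^2$ to a function $g$. Then $u=(A+\varepsilon)^{-1}(f-g)$ and $\|g\|_2^2\le h\|f\|_1$. At almost every point where $u\ne0$, one has $|g_\delta|=h$ eventually. Fatou's lemma gives $h\,\ga\{u\ne0\}\le\|f\|_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(i)]
Suppose that a function $w$ and a directional derivative $\partial_vw$ are both locally integrable. Then $w$ has a representative that is absolutely continuous on almost every line parallel to $v$, and so $\partial_vw=0$ almost everywhere on $\{w=0\}$. Let $u\in\Dom A$. Since $\Dom A_2\subset\Dom A_1$, \eqref{domain} lets us apply this fact to $u$ and, if $k=2$, once more to the components of $\nabla_Qu$. Thus $\nabla_Q^ku=0$ almost everywhere on $\{u=0\}$.

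Let $R_\varepsilon=\nabla_Q^k(A+\varepsilon)^{-1}$. Accretivity gives $\|Au\|_2\le\|(A+\varepsilon)u\|_2$, so the $L^2$ norm of $R_\varepsilon$ is at most $K$. Given a polynomial $f$ and $\lambda>0$, we apply Lemma~\ref{decomp} with $h=\lambda/K$. Then $R_\varepsilon f=\nabla_Q^ku+R_\varepsilon g$, and
\[
\ga\{|R_\varepsilon f|>\lambda\}\le\ga\{u\ne0\}+\frac{K^2\|g\|_2^2}{\lambda^2}\le\frac{2K}\lambda\,\|f\|_1 .
\]
As $\varepsilon\to0$, we have $R_\varepsilon f\to R^{(k)}f$ pointwise, because $f$ lies in a finite sum of the spaces $\Ch_N$. Fatou's lemma proves \eqref{weak} for polynomials, and these are dense in $L^1(\ga)$.
\end{proof}

If $v_j=\sigma z_j$ for each $j$, then $|R_{v_1,\dots,v_k}f|\le|z_1|\cdots|z_k|\,|R^{(k)}f|$. Since $\ran\sigma=\ran Q$, the sufficiency in Theorem~\ref{class} follows as well.

\section{Sharpness of the growth in $n$}\label{s:sharp}

We now prove Theorem~\ref{main}(ii), dropping the normalization $Q_\infty=I$. Let $W_k(n)$ be the supremum of the best constants in \eqref{weak} over all pairs $(Q,B)$ with $Q$ invertible. Any such $Q$ becomes $I$ after a linear change of variables. It is therefore enough to show that $W_k(n)\ge c\,n^{k/2}$.

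\subsection{Order one}
Let $B$ be diagonal with entries $-4^j$, $j=1,\dots,n$, and let $Q_{ij}=1+\delta_{ij}$. Then $(Q_\infty)_{ij}=Q_{ij}/(4^i+4^j)$. For $f(x)=\sum_j2^jx_j$ we get
\[
\|f\|_1^2\le\|f\|_2^2=\sum_{i,j}Q_{ij}\,\frac{2^{i+j}}{4^i+4^j}\le n+\sum_{i\ne j}2^{-|i-j|}\le3n .
\]
On the other hand $(-\LL)^{-1/2}f=\sum_jx_j$, so that $|R^{(1)}f|^2=\sum_{i,j}Q_{ij}>n^2$ everywhere. Hence $W_1(n)\ge\sqrt{n/3}$.

\subsection{Order two}
Since $R^{(2)}\ne0$, we may assume that $n=d+2$ with $d\ge1$. Points will be written $(x,y)\in\R^d\times\R^2$, and $\vartheta$ denotes the polar angle of $y$. It will play the role of a time variable.

In $\R^d$, let $Q_0=e_1e_1^*$ and $B_0=-I+J$, where $Je_j=e_{j+1}$ for $j<d$ and $Je_d=0$. Call $\LL_0$ the corresponding operator. For $\xi\in\R^d$ and $\xi(t)=e^{tB_0^*}\xi$, one has
\begin{equation}\label{jordan}
\langle e_1,\xi(t)\rangle=e^{-t}\sum_{j=0}^{d-1}\xi_{j+1}\,\frac{t^j}{j!} .
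\end{equation}
In particular $\Sigma_0=\int_0^\infty e^{sB_0}Q_0e^{sB_0^*}\,ds$ is invertible. Let $\Sigma=\Sigma_0\oplus I$, and let $B_1$ be the skew-symmetric $2\times2$ matrix for which $\langle B_1y,\nabla_y\rangle=-\partial_\vartheta$. For $\varepsilon>0$, define
\[
Q^\varepsilon=(Q_0\oplus0)+2\varepsilon\Sigma,\qquad B^\varepsilon=(B_0\oplus B_1)-\varepsilon I .
\]
Then $Q^\varepsilon$ is invertible, $B^\varepsilon$ satisfies (h2), and $B^\varepsilon\Sigma+\Sigma(B^\varepsilon)^*=-Q^\varepsilon$. So for every $\varepsilon$, the invariant measure $\ga$ is the Gaussian measure with covariance $\Sigma$. Also $|\nabla_{Q^\varepsilon}^2u|\ge|\partial_{x_1}^2u|$, since $Q^\varepsilon\ge Q_0\oplus0$. We apply Lemma~\ref{test} and let $\varepsilon\to0$, getting
\begin{equation}\label{limit}
\|\partial_{x_1}^2u\|_{1,\infty}\le W_2(n)\,\|(\LL_0-\partial_\vartheta)u\|_1
\end{equation}
for all smooth $u$ whose derivatives have polynomial growth.

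Let $L_j$ be the Legendre polynomials, normalized by $L_j(1)=1$, and put
\[
q(t)=\frac1d\sum_{j=0}^{d-1}(2j+1)\,L_j(2t-1).
\]
Then $\int_0^1q^2\,dt=1$. Moreover $q\ge d$ on $[1,\infty)$, since $L_j\ge1$ there. By \eqref{jordan}, we can choose $\xi$ so that $\langle e_1,\xi(t)\rangle=e^{-t}q(t)$. The function $w(t)=e^{-2t}q(t)^2$ satisfies $\int_0^1w\,dt\le1$, and $w\ge e^{-4}d^2$ on $[1,2]$.

Fix $\chi\in C_c^\infty(0,3)$, independent of $d$, with $0\le\chi\le1$ and $\chi=1$ on $[1,2]$. Define
\[
\varphi(t)=\chi(t)\exp\Big(-\frac12\int_0^tw(s)\,ds\Big).
\]
Then $|\varphi'+w\varphi/2|\le|\chi'|\le C$, whereas
\begin{equation}\label{large}
\int_0^3(w\varphi)^2\,dt\ge e^{-4}d^2\int_1^2w(t)\exp\Big(-\int_0^tw(s)\,ds\Big)dt\ge c\,d^2 .
\end{equation}
Let $U(x,\vartheta)=\varphi(\vartheta)\,e^{i\langle\xi(\vartheta),x\rangle}$ for $0\le\vartheta<2\pi$, extended periodically in $\vartheta$. Because $\xi'(t)=B_0^*\xi(t)$,
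\[
(\LL_0-\partial_\vartheta)U=-\big(\varphi'+\tfrac12w\varphi\big)\,e^{i\langle\xi(\vartheta),x\rangle},\qquad\partial_{x_1}^2U=-w\varphi\,e^{i\langle\xi(\vartheta),x\rangle}.
\]

To spread out the second derivative, we use the randomization of Marcinkiewicz and Zygmund. With independent symmetric signs $\epsilon_j$, let
\[
u(x,y)=\chi(|y|)\sum_{j=1}^m\epsilon_j\,U\big(x,\vartheta-2\pi j/m\big).
\]
This function is admissible in \eqref{limit}. At every point, $\mathbb E\,|(\LL_0-\partial_\vartheta)u|^2\le Cm$. For $1\le|y|\le2$, the quantity $\frac{2\pi}m\,\mathbb E\,|\partial_{x_1}^2u|^2$ is a Riemann sum for the integral on the left of \eqref{large}. So for large $m$ we have $\mathbb E\,|\partial_{x_1}^2u|^2\ge c\,md^2$ at all these points.

A random sum $X=\sum\epsilon_jb_j$ with complex $b_j$ satisfies $\mathbb E|X|^4\le3(\mathbb E|X|^2)^2$. By the Paley--Zygmund inequality, $|X|^2\ge\frac12\mathbb E|X|^2$ with probability at least $1/12$. The $\ga$ measure of the set $\{1\le|y|\le2\}$ is an absolute constant. Choosing $\lambda=c\sqrt m\,d$ with a small $c$ and taking expectations in \eqref{limit}, we find
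\[
c\sqrt m\,d\le\mathbb E\Big[\lambda\,\ga\{|\partial_{x_1}^2u|>\lambda\}\Big]\le C\,W_2(n)\sqrt m .
\]
Thus $W_2(n)\ge c\,d\ge c\,n/3$, and Theorem~\ref{main} is established.

\section{Counterexamples}\label{s:counter}

It remains to verify the necessity in Theorem~\ref{class}. We return to the normalization $Q_\infty=I$. From now on, constants may depend on $Q$, $B$, $k$ and the $v_j$, but not on the large parameter $\rho$.

\subsection{A direction outside the range of $Q$}
Let $k\le2$ and, say, $v_1\notin\ran Q$. Choose $\theta\in\ker Q$ with $\langle v_1,\theta\rangle\ne0$. Put
\[
\xi=\rho\,\theta+\rho^{1/2}v_k,\qquad u(x)=e^{i\langle\xi,x\rangle}.
\]
Since $\LL u=\big(-\frac12|\sigma\xi|^2+i\langle Bx,\xi\rangle\big)u$, we have $\|A_2u\|_2\le C\rho$. Together with \eqref{moment}, this gives $\|A_ku\|_1\le C\rho^{k/2}$. For large $\rho$, however, $|\langle v_1,\xi\rangle|\ge c\rho$ and $|\langle v_k,\xi\rangle|\ge c\rho^{1/2}$. So $|\partial_{v_1}\cdots\partial_{v_k}u|\ge c\rho^{(k+1)/2}$ everywhere. By Lemma~\ref{test}, $R_{v_1,\dots,v_k}$ is not of weak type $(1,1)$.

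\subsection{Orders $k\ge3$}
The mechanism is that of the counterexample in \cite[Section 10]{CCS}. We use an exponential instead of a point mass, which avoids estimates of the degenerate kernel for small times.

Choose a unit vector $\theta$ with $\sigma\theta\ne0$ and $\langle v_j,\theta\rangle\ne0$ for all $j$. This excludes only finitely many proper subspaces. Let $\xi=\rho\,T_{-1}\theta$ and $f=\E_\xi$, so that $\|f\|_1=1$. The partial sums $f^{(m)}$ of the Hermite expansion of $f$ converge to $f$ in $L^1(\ga)$. Further, $R_{v_1,\dots,v_k}f^{(m)}$ converges pointwise to
\[
g(x)=\frac1{\Gamma(k/2)}\int_0^\infty t^{k/2-1}\prod_{j=1}^k\langle v_j,T_t\xi\rangle\;\E_{T_t\xi}(x)\,dt .
\]
Indeed, the product decays exponentially in $t$, and for fixed $x$ the Taylor series of $\eta\mapsto\E_\eta(x)$ converges uniformly on bounded sets. If the weak type held, $\|g\|_{1,\infty}$ would therefore stay bounded as $\rho\to\infty$.

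Take $x=\rho\theta+y$ with $|y|\le1$, and put $s=t-1$. Since $\E_\eta(x)=e^{|x|^2/2}\,e^{-|x-\eta|^2/2}$,
\begin{equation}\label{gx}
g(x)=\frac{\rho^k\,e^{|x|^2/2}}{\Gamma(k/2)}\int_{-1}^\infty(1+s)^{k/2-1}\prod_{j=1}^k\langle v_j,T_s\theta\rangle\;e^{-|y-\rho(T_s\theta-\theta)|^2/2}\,ds .
\end{equation}
The derivative of $|T_s\theta|^2$ is $-|\sigma T_s\theta|^2$, which is never positive and is negative at $s=0$. Consequently
\[
|T_s\theta-\theta|\ge\big|\,|T_s\theta|-1\big|\ge c\min(|s|,1).
\]
The integrand in \eqref{gx} is thus bounded in modulus by $C\exp\big(-c|s|-c\rho^2\min(s^2,1)\big)$. The part with $|s|>1$ is $O(e^{-c\rho^2})$. In the remaining part we substitute $s=\tau/\rho$ and use dominated convergence. It follows that $\rho$ times the integral in \eqref{gx} converges, uniformly for $|y|\le1$, to
\[
\prod_{j=1}^k\langle v_j,\theta\rangle\int_\R e^{-|y-\tau B^*\theta|^2/2}\,d\tau .
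\]
The modulus of this limit is bounded away from $0$. So for large $\rho$, we have $|g|\ge c\,\rho^{k-1}e^{\rho^2/2}$ on the set
\[
\Omega_\rho=\{x:\ |x-\rho\theta|\le1,\ \ \rho\le|x|\le\rho+1/\rho\}.
\]
The Lebesgue measure of $\Omega_\rho$ is at least $c/\rho$, and hence $\ga(\Omega_\rho)\ge c\,\rho^{-1}e^{-\rho^2/2}$. We conclude that $\|g\|_{1,\infty}\ge c\,\rho^{k-2}$, which is unbounded for $k\ge3$. This finishes the proof of Theorem~\ref{class}.

\end{document}
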